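# Growth of bilinear maps without sign conditions: sharp bounds and a Berger–Wang formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g(n)$ be the largest norm of a vector obtained from $n$ copies of a fixed vector using a fixed bilinear map, and let $\lambda$ be its exponential growth rate. Under positivity assumptions, Bui proved that $g(n)/\lambda^n$ lies between two powers of $n$. We remove all sign conditions and sharpen both bounds. In dimension $d\ge2$, the ratio is $O(n^{2^{d-2}})$, and this exponent is optimal. Up to a bounded shift of $n$, the ratio is at least $\exp(-C(\log n)^{1-\delta})$, and the best $\delta$ is of order $1/d$. This proves one conjecture of Bui and disproves another. We also answer his question on the exact order of $g$, prove a Berger–Wang formula with a nearly optimal convergence rate, and give a fully polynomial approximation scheme for $\lambda$ in each fixed dimension.

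## 1. Introduction

A *system* is a bilinear map $*$ on a finite-dimensional real vector space, together with a nonzero vector $s$. A *tree* is a finite rooted ordered binary tree, and its *size* $|T|$ is its number of leaves. Its *value* $v(T)$ is obtained by putting $s$ at the leaves and applying $*$ at the internal nodes. For any norm, put
$$
g(n)=\max_{|T|=n}|v(T)|,\qquad \lambda=\limsup_{n\to\infty}g(n)^{1/n}.
$$
Let $V$ be the span of all tree values. We call $d=\dim V$ the *dimension* of the system. Complex systems are included, as real systems of at most twice the dimension.

A *context* $P$, also called a linear pattern, is a tree with one leaf replaced by a hole. Its size $|P|$ counts the other leaves. Substituting a vector into the hole defines a linear operator $M_P$ on $V$. We write $\rho$ for spectral radius.

A system given in coordinates is *nonnegative* if the coefficients of $*$ and the entries of $s$ are nonnegative. It is *positive* if, in addition, all entries of $s$ are positive. Its *dependency graph* has an edge $k\to i$ when $(x*y)_k$ involves $x_i$ or $y_i$. A *component* is a strongly connected component of this graph.

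### Previous results

Rote [10] introduced these systems to count minimal dominating sets in trees. Rosenfeld [8] showed that they describe the maximum number of vertex sets of a tree with any given monadic second-order property. They also generalize the joint spectral radius of a finite set of matrices [4, 9].

For positive systems, Bui [2, 3] proved that $\lambda=\sup_P\rho(M_P)^{1/|P|}$ and that
$$
c\,n^{-r}\lambda^n\le g(n)\le C\,n^{r}\lambda^n ,
$$
where the exponent $r$ given by the proof depends on the coefficients. In [4] he extended the formula for $\lambda$, and its computability, to nonnegative systems. For natural-number coefficients and polynomial growth, the degree of growth is an integer and is computable; see Gallot, Lhote and Nguyễn [5], who build on work of Paul.

To my knowledge, the following problems have remained open.

1. What holds without sign conditions [3, §1]? In particular, is $\lambda$ computable [9]?
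2. For positive systems, is $g(n)\le Cn^{2^R}\lambda^n$, where $R$ is the length of the longest chain of components? This is conjectured in [3, §1].
3. For positive systems with strongly connected dependency graph, is $g(n)\ge c\lambda^n$? This is a case of a conjecture in [3, §4.1].
4. For positive systems, is $g(n)$ always of order $n^r\lambda^n$ for some $r$ [3, Question 1]?

### New results

We settle all four. Put $\kappa_1=0$ and $\kappa_h=2^{h-2}$ for $h\ge2$.

**Theorem A.** *Consider any system of dimension $d$. If $\lambda=0$, then $g(n)=0$ for $n>2^{d-1}$. If $\lambda>0$, there are constants $C,\ell$ such that, for all $n\ge2$,*
$$
g(n)\le C\,n^{\kappa_d}\lambda^n, \tag{1}
$$
$$
\max_{n\le m\le n+\ell}g(m)\ \ge\ \exp\!\big(-C(\log n)^{1-\frac1{2d+1}}\big)\,\lambda^n. \tag{2}
$$
*For positive systems, one can take $\ell=0$. For nonnegative systems in which no coordinate vanishes on all trees, $\kappa_d$ can be replaced by $\kappa_h$, where $h$ is the largest number of components in a chain.*

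The last statement proves the conjecture in Problem 2. The window $\ell$ is necessary in general, because $g$ can vanish on all odd integers greater than one [4]. Both bounds are new even for positive systems.

**Theorem B.** *Put $\theta_n=\max_{1\le|P|\le n}\rho(M_P)^{1/|P|}$. For every system, $0\le\lambda-\theta_n\le C/n$.*

This is a quantitative analogue for trees of the Berger–Wang theorem [1].

**Theorem C.**

1. *For every $k\ge3$, there is a system of dimension at most $2k+1$ with $\lambda=1$ and the following properties.*
   - *The function $g$ is bounded, and $g(2^j)\ge c>0$ for all $j$.*
   - *For each fixed $\ell$ and all $n$ in a set of density one,*
   $$\max_{n\le m\le n+\ell}g(m)\le C\exp\big(-c(\log n)^{1-2/k}\big).$$
   - *For all large $n$, we have $\lambda-\theta_n\ge c/\big(n(\log n)^{2/k}\big)$.*

   *In higher dimension, there is a system with the same properties whose coefficients and starting entries are all strictly positive.*

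2. *The positive system $s=(2,1,1)$, $x*y=(x_1y_1+x_2y_2,\ x_2y_2,\ x_1y_1+x_3y_1)$ satisfies $g(n)=\Theta(\lambda^n n/\log n)$.*

Thus Problems 3 and 4 have negative answers. For odd $d\ge7$, the number $1/(2d+1)$ in (2) cannot be raised above $4/(d-1)$. The rate in Theorem B is optimal up to an arbitrarily small power of $\log n$. For finite sets of matrices, by contrast, the convergence is faster than any power of $1/n$ [6].

The exponent in (1) is attained by Bui's examples [3]. They have $s=(1,\dots,1)$ and
$$
x*y=(x_1y_1,\ x_1y_2+x_2y_1,\ x_2y_2,\ \dots,\ x_{d-1}y_{d-1}).
$$

**Theorem D.** *There is an algorithm that, given a rational system and $\varepsilon>0$, computes $\lambda$ with relative error at most $\varepsilon$. For each fixed number of coordinates, this can be done in time polynomial in the input size and $1/\varepsilon$.*

Unless $\mathsf P=\mathsf{NP}$, such a running time is impossible when the number of coordinates is unrestricted [9].

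**Corollary E.** *Fix a monadic second-order property of vertex sets. Let $f(n)$ be the maximum number of sets with this property in a graph-theoretic tree on $n$ vertices. There is an integer $p$ such that, on each residue class $r$ modulo $p$, either $f$ is eventually zero, or there are $\lambda_r,\delta,C>0$ with*
$$
\exp\big(-C(\log n)^{1-\delta}\big)\lambda_r^n\le f(n)\le n^C\lambda_r^n
$$
*for all large $n$ in that class.*

Throughout, $c$ and $C$ denote positive constants that depend on the system and may change from line to line.

## 2. Preliminaries

We write $PT$ and $PQ$ for the result of inserting a tree $T$ or a context $Q$ into the hole of $P$. Sizes add, $v(PT)=M_Pv(T)$, and $M_{PQ}=M_PM_Q$. We allow the trivial context, which has size zero and the identity operator.

A context is *elementary* if its hole is a child of the root. Its operator is then left or right multiplication by a tree value. Every context is a composition of elementary ones.

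An *ideal* is a subspace $J$ with $V*J+J*V\subseteq J$. Equivalently, it is invariant under all $M_P$. The quotient $V/J$ inherits a system. We give the zero quotient growth rate $0$.

Replacing $s$ by $s/\mu$ divides $v(T)$ by $\mu^{|T|}$ and $M_P$ by $\mu^{|P|}$. So we may normalize $\lambda=1$ whenever $\lambda>0$.

Let $W_m$ be the span of the values of trees of size at most $m$. If $W_m=W_{2m}$, then $W_m$ is closed under $*$ and equals $V$. Hence there are trees $B_1,\dots,B_d$ of size at most $b=2^{d-1}$ whose values form a basis of $V$. Therefore
$$
\|M_P\|\le C\max_i|v(PB_i)|. \tag{3}
$$
Applying this to powers of $P$ gives
$$
\rho(M_P)\le\lambda^{|P|}\qquad(|P|\ge1). \tag{4}
$$

Let $\mathcal A$ be the span of all $M_P$. It is a unital associative algebra of dimension at most $d^2$, generated by the left and right multiplications by the $v(B_i)$. It is therefore spanned by the operators of the finite set $\mathcal Q$ of contexts of size at most $b'=d^2b$.

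Write $v(T)=\sum_i\alpha_i(T)v(B_i)$.

**Lemma 1.** *Let $N\ge b$ be an integer and let $\mu>0$. If*
$$
\sum_i|\alpha_i(T)|\,\mu^{|B_i|}<\mu^{|T|}\qquad\text{whenever }N<|T|\le2N,
$$
*then $\lambda<\mu$. In particular, if $\lambda=1$, there is $c_0>0$ such that, for every $N\ge b$, some tree of size in $(N,2N]$ has $|v(T)|\ge c_0$.*

*Proof.* The finitely many inequalities remain true for some positive $\mu'<\mu$. Every tree $S$ of size greater than $N$ can be written as $PT$ with $N<|T|\le2N$: take a minimal subtree of size greater than $N$. Then $v(S)=\sum_i\alpha_i(T)v(PB_i)$, and the trees $PB_i$ are smaller than $S$. Induction gives $|v(S)|\le C\mu'^{\,|S|}$.

If $\lambda=1$, the hypothesis must fail for $\mu=1$. So some tree in the stated range has $\sum_i|\alpha_i(T)|\ge1$. ∎

The next lemma is a form of Burnside's classical trace argument. Put
$$
\mathcal R=\{X\in\mathcal A:\ \operatorname{tr}(XY)=0\text{ for all }Y\in\mathcal A\}.
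$$
This is a two-sided ideal of $\mathcal A$. Its elements are nilpotent, because all their positive powers have trace zero. An algebra of nilpotent matrices is simultaneously strictly triangularizable, so $\mathcal R^d=0$.

**Lemma 2.** *Let $J'\subseteq J$ be ideals with $\mathcal RJ\subseteq J'$. The operator induced by $X\in\mathcal A$ on $J/J'$ satisfies*
$$
\|X\|_{J/J'}\le C\max_{Q\in\mathcal Q}|\operatorname{tr}(XM_Q)|.
$$
*In particular, if $\rho(M_P)\le1$ for all $P$, the operators $M_P$ are uniformly bounded on $J/J'$.*

*Proof.* The linear map $X\mapsto(\operatorname{tr}XM_Q)_{Q\in\mathcal Q}$ has kernel $\mathcal R$, which acts as zero on $J/J'$. Thus the induced operator is a linear function of these traces. Under the last hypothesis, $|\operatorname{tr}M_{PQ}|\le d$. ∎

## 3. The upper bound

**Proposition 3.** *Let $V=V_0\supseteq V_1\supseteq\dots\supseteq V_h=0$ be ideals. If the operators $M_P$ are uniformly bounded on each $V_{i-1}/V_i$, then $g(n)\le Cn^{\kappa_h}$.*

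*Proof.* Let $J_1$ be the set of $u\in V_1$ such that
$$
(Xu)*V_{i-1}+V_{i-1}*(Xu)\subseteq V_i\qquad(X\in\mathcal A,\ 1\le i\le h).
$$
It is invariant under $\mathcal A$, so it is an ideal. It is also the kernel of the linear map $\Phi$ that records, for $u\in V$:

- the class of $u$ modulo $V_1$;
- the operators induced on all factors $V_{i-1}/V_i$ by left and right multiplication by $M_Qu$, for $Q\in\mathcal Q$.

The map $\Phi$ is bounded on tree values. For the first item, a tree value has the form $M_Ps$. For the second, multiplication by $M_Qv(T)=v(QT)$ is itself a context operator. Hence tree values are bounded in $V/J_1$.

Put $J_i=J_1\cap V_i$. For $1\le i<h$, we have $J_i*J_i\subseteq J_{i+1}$. Also, the $M_P$ are uniformly bounded on $J_i/J_{i+1}$, which embeds in $V_i/V_{i+1}$. We prove by induction that the norm of $v(T)$ in $V/J_i$ is $O(|T|^{\kappa_i})$. The case $i=1$ is done, and the case $i=h$ is the proposition.

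For the induction step, work in $V/J_{i+1}$ and write $J=J_i/J_{i+1}$. Choose a linear projection $\sigma$ with kernel $J$, and put
$$
a(T)=\sigma v(T),\qquad z(T)=v(T)-a(T)\in J.
$$
By induction, $|a(T)|\le C|T|^{\kappa_i}$. If $T$ has branches $T_1,T_2$, then $J*J=0$ gives
$$
z(T)=(1-\sigma)\big(a(T_1)*a(T_2)\big)+z(T_1)*v(T_2)+v(T_1)*z(T_2).
$$
Expanding this recursion yields
$$
z(T)=\sum_{u\text{ a node of }T}M_{P_u}\,\omega_u,\qquad \omega_u\in J,
$$
where $P_u$ is the context above $u$. At a leaf, $\omega_u=(1-\sigma)s$. At an internal node whose branches have sizes $n_u',n_u''$, we have $|\omega_u|\le C(n_u'n_u'')^{\kappa_i}$. So, for $n=|T|$,
$$
|z(T)|\le Cn+C\sum_{u\text{ internal}}(n_u'n_u'')^{\kappa_i}.
$$
For $i=1$, this is $O(n)$. For $i\ge2$, it is $O(n^{2\kappa_i})$, since $\kappa_i\ge1$ and $\sum_u n_u'n_u''=\binom n2$. The last identity counts pairs of leaves by their lowest common ancestor. ∎

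**Proof of (1) and of the formula for $\lambda$.** Put $\theta=\sup_n\theta_n$, and take any positive $\mu\ge\theta$. After replacing $s$ by $s/\mu$, Lemma 2 and Proposition 3 apply to the ideals $V_i=\mathcal R^iV$, $0\le i\le d$. For the original system, this gives $g(n)\le C_\mu n^{\kappa_d}\mu^n$. Together with (4), we obtain
$$
\lambda=\sup_{|P|\ge1}\rho(M_P)^{1/|P|}. \tag{5}
$$
If $\lambda>0$, taking $\mu=\lambda$ proves (1).

If $\lambda=0$, then $M_{PQ}$ is nilpotent whenever $|P|\ge1$, so $M_P\in\mathcal R$. Every tree with a leaf at depth at least $d$ then has value zero. This includes all trees of size greater than $2^{d-1}$. ∎

**The refinement for nonnegative systems.** Normalize $\lambda=1$, and temporarily regard $M_P$ as a nonnegative matrix on the whole coordinate space.

As in [3], its diagonal blocks indexed by components are uniformly bounded. First, $(M_P)_{kk}\le1$: otherwise iterating $P$ on a tree with positive $k$-th coordinate would give $\lambda>1$. Next, no coordinate vanishes on all trees, so every edge $i\to k$ is realized by an elementary context with positive $(i,k)$ entry. For $i,k$ in the same component, we can therefore fix $Q$ with $(M_Q)_{ik}>0$. Then
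$$
(M_P)_{ki}(M_Q)_{ik}\le(M_{PQ})_{kk}\le1.
$$

Define the *level* of a coordinate to be the largest number of components visited by a path starting there. Let $V_i$ consist of the vectors of $V$ that vanish in all coordinates of level at most $i$. These are ideals, and $V_h=0$. Distinct components of the same level are not joined by a path, so $M_P$ acts on $V_{i-1}/V_i$ through its diagonal blocks. Proposition 3 applies. ∎

## 4. The lower bound

Normalize $\lambda=1$. Replace $V$ by a quotient of least dimension that still has growth rate $1$. Lower bounds for $g$ and $\theta_n$ in this quotient imply those for the original system. In this section, all notation refers to the quotient.

Let $I$ be a minimal nonzero ideal. Then $V/I$ has growth rate less than $1$. Moreover,
$$
\text{every nonzero ideal contains }I. \tag{6}
$$
Indeed, a nonzero ideal $J$ not containing $I$ would meet it in zero. Then $V$ would embed in $V/I\oplus V/J$, and so would have growth rate less than $1$.

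Since $\mathcal R$ is nilpotent and $I$ is minimal, $\mathcal RI=0$. By (4) and Lemma 2, the operators $M_P$ are uniformly bounded on $I$.

### 4.1. The case $I*I=0$

Give $I$ the norm $\sup_P|M_Px|$, so that $\|M_P\|_I\le1$ for all $P$. Multiplication by a vector acts on $I$ only through the class of that vector modulo $I$. Hence there is $q<1$ such that
$$
\|M_E\|_I\le Cq^{|E|}\qquad\text{for every elementary context }E. \tag{7}
$$
The spectrum of $M_P$ is the union of its spectra on $I$ and $V/I$. By (5), and by (4) for $V/I$,
$$
\sup_{|P|\ge1}\rho(M_P|_I)^{1/|P|}=1. \tag{8}
$$

We claim that, for every $j\ge1$, some composition of $j$ elementary contexts has norm $1$ on $I$. Suppose not. Every such composition $P$ then has $\|M_P\|_I<1$ and $\|M_P\|_I\le C^jq^{|P|}$. There are finitely many contexts of each size, so there is $\mu<1$ with $\|M_P\|_I\le\mu^{|P|}$ for all of them. For any nontrivial context $Q$, the context $Q^j$ is a composition of such $P$. Thus $\rho(M_Q|_I)\le\mu^{|Q|}$, contradicting (8).

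In a composition of norm $1$, every factor and every initial segment has norm $1$. By (7), the factors have size at most some constant $b_0$. So for each $n$ there is a context with
$$
n\le|P|\le n+b_0,\qquad \|M_P\|_I=1. \tag{9}
$$
By (3), $g(m)\ge c$ for some $m\in[n,n+b_0+b]$. This is stronger than (2).

### 4.2. The case $I*I\ne0$

The set $\{u:(Xu)*I=0\text{ for all }X\in\mathcal A\}$ is an ideal not containing $I$. By (6), it is zero. Therefore
$$
|u|\le C\max_{Q\in\mathcal Q}\big\|x\mapsto(M_Qu)*x\big\|_I\qquad(u\in V). \tag{10}
$$
When $u$ is a tree value, the operators on the right are context operators. Hence all tree values are bounded.

Their closed symmetric convex hull is compact, spans $V$, and is closed under $*$. As in the invariant-set method of [8, 10], take it as the unit ball. Then
$$
|s|\le1,\qquad |x*y|\le|x||y|,\qquad \|M_P\|\le1.
$$
Call a tree *good* if $|v(T)|\ge c_0$, with $c_0$ from Lemma 1. Good trees exist with size in $(N,2N]$ for every integer $N\ge b$.

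**Gluing.** For nonzero $x,y$, the ideals $\mathcal Ax$ and $\mathcal Ay$ contain $I$. Thus $(M_Qx)*(M_{Q'}y)\ne0$ for some $Q,Q'\in\mathcal Q$. By compactness, there is $\gamma\in(0,1]$ with
$$
\max_{Q,Q'\in\mathcal Q}|(M_Qx)*(M_{Q'}y)|\ge\gamma|x||y|.
$$
So any two trees $T,T'$ can be *glued*, using at most $2b'$ additional leaves, into a tree whose value has norm at least $\gamma|v(T)||v(T')|$.

Gluing one good tree for each binary digit of $n$ would lose a power of $n$. To do better, we realize many digits inside a single good tree by exchanging parts of it.

A *piece* of $T$ is specified by a node $u$ and a proper descendant $u'$. It is the context obtained from the subtree at $u$ by replacing the subtree at $u'$ with a hole. Its *input* is the value at $u'$, and its *output* is the value at $u$. Pieces are *disjoint* if their node sets, excluding their holes, are disjoint.

**Lemma 4.** *If $m\ge1$ is an integer and $|T|>m$, then $T$ has at least $|T|/(4m)$ disjoint pieces with sizes in $[m,2m)$.*

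*Proof.* Call a node heavy if its subtree has more than $m$ leaves. Let $a$ be the number of heavy nodes with no heavy child. Each of them has between $m+1$ and $2m$ leaves, so turning one leaf into a hole gives a piece of the required size.

Exactly $a-1$ heavy nodes have two heavy children. The remaining heavy nodes form at most $2a-1$ downward paths. Each node on these paths has a side branch with at most $m$ leaves. Traverse each path, cutting off a piece whenever the accumulated side branches contain at least $m$ leaves. These pieces have sizes in $[m,2m)$, and fewer than $m$ leaves are left over on each path.

If there are $p\ge a$ pieces in total, then $|T|\le2mp+(2a-1)m\le4mp$. ∎

Put $\delta=1/(2d+1)$.

**Lemma 5.** *For every large $n$, there is a list of $O((\log n)^{1-\delta})$ trees with total size in $(n-2b,n]$ whose values all have norm at least $c_0/2$.*

*Proof.* Put $H=\lceil\log_2n\rceil$, $k=\lceil H^\delta\rceil$ and $\varepsilon=c_0/(4k)$. Partition the product of two unit balls of $V$ into
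$$
L=O(k^{2d})=O(H^{1-\delta})
$$
cells, each of diameter at most $\varepsilon$ in both factors. The *colour* of a piece is the cell containing its input–output pair.

*Choosing slots.* Fix a good tree $T$ of size in $(N,2N]$, where $N=\lfloor n/H^2\rfloor$. Put $m_j=4^jb$, and let $J$ be the largest index with $4m_JkL\le N$. For large $n$, this index exists, $J\le H$, and $n/m_J=H^{O(1)}$.

For $0\le j\le J$, Lemma 4 and the pigeonhole principle give $k$ disjoint pieces of $T$ with sizes in $[m_j,2m_j)$ and a common colour $\chi(j)$. Call these the *slots of scale $j$*, and let $Q_j$ be one of them. Let $\bar j$ be the least index with $\chi(\bar j)=\chi(j)$. Call $j$ *new* if $\bar j=j$. There are at most $L$ new indices.

*Substitutions.* If $j$ is not new, we may replace a slot of scale $\bar j$ by $Q_j$. That slot has size less than $2m_{\bar j}\le m_j/2$, so the size of the tree increases by an amount in $(m_j/2,2m_j)$. If the slot has input–output pair $(x,y)$ and $Q_j$ has pair $(x_j,y_j)$, then
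$$
|M_{Q_j}x-y|\le|M_{Q_j}(x-x_j)|+|y_j-y|\le2\varepsilon.
$$

Suppose we make such replacements in distinct slots of one fixed scale in a copy of $T$. To estimate the result, perform them from the root downwards. At each replacement, the input of the slot is still its original input, and the context above the slot has norm at most $1$. So the root value changes by at most $2\varepsilon$. After at most $k$ replacements, its norm is still at least
$$
c_0-2k\varepsilon=c_0/2.
$$

*Reaching the target size.* Start the list with $L+\lceil16H/k\rceil$ copies of $T$. For large $n$, their total size is at most $n$. At each moment, let $\Delta$ be $n$ minus the current total size.

While $\Delta\ge2m_J$, append a good tree of size in $(\lfloor\Delta/2\rfloor,2\lfloor\Delta/2\rfloor]$. Each step at least halves $\Delta$, so there are $O(\log H)$ steps.

Then, for $j=J-1,\dots,0$, repeat the following while $\Delta\ge2m_j$.

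- If $j$ is new, append a good tree of size in $(m_j,2m_j]$.
- Otherwise, substitute $Q_j$ into an unused slot of scale $\bar j$ in one of the initial copies of $T$.

Stage $j$ starts with $\Delta<8m_j$. Each step decreases $\Delta$ by more than $m_j/2$ and keeps it nonnegative. So each stage has at most $16$ steps.

Use each copy of $T$ for only one colour. Start a fresh copy for a colour only when the $k$ slots of its previous copy have been used. This requires at most $L+16H/k$ copies, so the initial supply suffices.

At the end, $0\le\Delta<2b$. The length of the list is $O(L+H/k+\log H)=O(H^{1-\delta})$. ∎

**Proof of (2).** For large $n$, apply Lemma 5 to $n-\lceil\log n\rceil$ and glue the resulting trees. Gluing adds $o(\log n)$ leaves. We obtain a tree $S$ with
$$
0\le n-|S|\le\lceil\log n\rceil+2b,\qquad |v(S)|\ge\exp\big(-C(\log n)^{1-\delta}\big).
$$

While $\Delta=n-|S|\ge4b+4b'$, glue to $S$ a good tree of size in $(\lfloor\Delta/4\rfloor,2\lfloor\Delta/4\rfloor]$. The size increases by more than $\Delta/4$ and by at most $\Delta$. There are $O(\log\log n)$ such steps, and each multiplies the norm by at least $\gamma c_0$.

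The final tree has size in $(n-4b-4b',n]$ and satisfies the same norm bound with a larger $C$. Shifting $n$ proves (2) for large $n$. Enlarging $C$ and $\ell$ covers the remaining values.

Finally, if the original system is positive, then $s*s\le Cs$ coordinatewise. Contracting a two-leaf subtree gives $g(m+1)\le Cg(m)$, so the window can be removed. This completes the proof of Theorem A. ∎

### 4.3. Proof of Theorem B

By (4), $\theta_n\le\lambda$, and we may assume $\lambda=1$. In the quotient above, for every $N\ge b$ there is a context with
$$
N\le|P|\le2N+C,\qquad \|M_P\|_I\ge c.
$$
This follows from (9) in the first case, and from (10) applied to the value of a good tree in the second.

Lemma 2 gives $Q\in\mathcal Q$ with $|\operatorname{tr}M_{PQ}|\ge c'$. Hence $\rho(M_{PQ})\ge c'/d$. Taking $N=\lfloor n/3\rfloor$ gives $\theta_n\ge1-C/n$. ∎

## 5. Sharpness

### 5.1. Proof of Theorem C(1)

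We construct a system that records the height of a subtree as a point on a torus and penalizes joining subtrees of different heights.

Identify $\mathbb R^{2k}$ with $\mathbb C^k$, with its real Euclidean inner product. Put
$$
\vartheta_j=2^{j/(k+1)},\qquad U=\operatorname{diag}\big(\exp(2\pi i\vartheta_j)\big)_{j=1}^k,\qquad e=k^{-1/2}(1,\dots,1).
$$
The numbers $1,\vartheta_1,\dots,\vartheta_k$ form a basis of a real number field. By Perron's theorem on badly approximable vectors [11, Ch. II], $\max_j\operatorname{dist}(q\vartheta_j,\mathbb Z)\ge cq^{-1/k}$ for all integers $q\ge1$. Hence
$$
|U^qe-e|\ge cq^{-1/k}. \tag{11}
$$
On $\mathbb R\oplus\mathbb R^{2k}$, define
$$
(w,x)*(w',x')=\left(\frac{12ww'+\langle x,x'\rangle}{13},\ \frac{U(wx'+w'x)}2\right),\qquad s=(1,e).
$$

**Step 1: an invariant cone.** Let $|\xi|,|\xi'|\le2$, and put $p=\langle\xi,\xi'\rangle$. Then
$$
(1,\xi)*(1,\xi')=\tau\,(1,\xi''),\qquad \tau=\frac{12+p}{13},\qquad \xi''=\frac{U(\xi+\xi')}{2\tau}.
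$$
With $a=|\xi+\xi'|/2$, we have $p\ge2a^2-4$. Therefore
$$
\tau\ge\frac8{13},\qquad |\xi''|\le\frac{13a}{8+2a^2}\le\frac{13}8. \tag{12}
$$
So the value at every node $u$ of a tree is a positive multiple of a vector $(1,\xi_u)$ with $|\xi_u|\le2$.

**Step 2: an energy estimate.** Use the norm $\|(w,x)\|^2=(13w^2+2|x|^2)/15$, for which $\|s\|=1$. For $z=(1,\xi)$ and $z'=(1,\xi')$, direct expansion gives
$$
225\big(\|z\|^2\|z'\|^2-\|z*z'\|^2\big)=\frac{37}2|\xi-\xi'|^2+\frac{37}{13}(1-p)^2+4\big(|\xi|^2|\xi'|^2-p^2\big).
$$
All three terms are nonnegative. Since $1-\tau=(1-p)/13$, the quantity
$$
\eta=\max\{|\xi''-U\xi|,\ |\xi''-U\xi'|\}
$$
is at most $C(|\xi-\xi'|+|1-p|)$. The norms of $z$ and $z'$ are bounded, so
$$
\|z*z'\|\le\|z\|\|z'\|\exp(-c\eta^2).
$$
Let $\eta_u$ be this quantity at an internal node $u$. Multiplying over all internal nodes gives
$$
\|v(T)\|\le\exp(-cE),\qquad E=\sum_u\eta_u^2. \tag{13}
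$$
The perfect tree of height $j$ has value $(1,U^je)$. Thus $g\le1$, $g(2^j)=1$, and $\lambda=1$.

**Step 3: rounding to integer heights.** Let $n=|T|\ge2$ and $t=\lceil2\log_2n\rceil$. Define functions on the nodes by
$$
F_j(u)=\min_{0\le h\le j}|\xi_u-U^he|.
$$
They vanish at the leaves. For either child $u'$ of $u$, we have $F_j(u)\le\eta_u+F_{j-1}(u')$. Average this over the two children and take the $\ell^2$ norm over all nodes. Distinct nodes have disjoint sets of children, so
$$
\|F_j\|_2\le\sqrt E+2^{-1/2}\|F_{j-1}\|_2.
$$
Since $\|F_0\|_2\le3\sqrt n$, we obtain $\|F_t\|_2\le4\sqrt E+3/\sqrt n$.

Label each node $u$ by an integer $h(u)\in[0,t]$ attaining $F_t(u)$, with label $0$ at the leaves. Call the edge from $u$ to its child $u'$ *defective* if $h(u)\ne h(u')+1$. For such an edge, (11) gives
$$
c(t+1)^{-1/k}\le|U^{h(u)}e-U^{h(u')+1}e|\le F_t(u)+\eta_u+F_t(u').
$$
Let $D$ be the number of defective edges. Squaring and summing gives $D(t+1)^{-2/k}\le C(E+1)$. By (13),
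$$
\|v(T)\|\le C\exp\big(-cD/(\log n)^{2/k}\big). \tag{14}
$$

**Step 4: most sizes force many defects.** Telescoping gives
$$
2n=2^{h(\mathrm{root})+1}+\sum_{\text{edges }(u,u')}\big(2^{h(u')+1}-2^{h(u)}\big).
$$
Only defective edges contribute to the sum. Thus $2n$ is a signed sum of at most $2D+1$ powers of two.

Let $r(n)$ count the maximal blocks of ones in the binary expansion of $n$. Adding or subtracting a power of two, while staying nonnegative, flips one block of consecutive digits. It therefore changes $r$ by at most $1$. Adding the positive terms of the sum first, we obtain
$$
r(n)=r(2n)\le2D+1.
$$
By the law of large numbers, $r(n)\ge\frac15\log_2n$ on a set of density one. Also, $r(m)\ge r(n)-\ell$ for $n\le m\le n+\ell$. Now (14) gives the asserted bound on $g$.

**Step 5: linear patterns.** Let $1\le|P|\le n$, and label the tree $P^nB_i$ as in Step 3. Fix a leaf of $P$ other than its hole, and let $a$ be its depth in $P$.

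In a copy of $P$ with no defective edge, the root has label $a$ and the hole has a smaller label. Two consecutive copies therefore cannot both be free of defects, so $D\ge\lfloor n/2\rfloor$. The tree has at most $n^2+b$ leaves. By (3) and (14),
$$
\rho(M_P)^n\le C\exp\big(-cn/(\log n)^{2/k}\big),
$$
with constants independent of $P$. For large $n$, this yields
$$
\theta_n\le\exp\big(-c'/(n(\log n)^{2/k})\big).
$$

**Step 6: strictly positive coefficients.** Choose a polytope inside the ball of radius $2$ in $\mathbb R^{2k}$ whose interior contains the closed ball of radius $13/8$. Let its vertices be $\zeta_1,\dots,\zeta_q$, and put $z_i=(1,\zeta_i)$.

Every interior point is a convex combination of all the vertices with strictly positive weights. By (12), we can therefore write
$$
z_i*z_j=\sum_l c_{ij}^{(l)}z_l,\qquad s=\sum_l s_lz_l,\qquad\text{with all }c_{ij}^{(l)},s_l>0.
$$
These numbers define a system on $\mathbb R^q$. The linear map sending the $l$-th unit vector to $z_l$ respects the products and the starting vectors.

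The $\ell^1$ norm of a new tree value thus equals the first coordinate of the old one. By Step 1, this is within constant factors of $\|v(T)\|$. So the new system has $\lambda=1$, has $g(2^j)\ge c$, and satisfies (14). Steps 4 and 5 apply unchanged. ∎

### 5.2. Proof of Theorem C(2)

The second coordinate of every tree value is $1$. Let $a(T)\ge2$ be the first coordinate, and let $f(n)$ be its maximum over trees of size $n$. Then
$$
f(1)=2,\qquad f(n)=1+\max_{0<m<n}f(m)f(n-m).
$$
This is the pruned-tree recursion of de Mier and Noy (see [3]), with a different initial value.

By supermultiplicativity, $\Lambda=\lim f(n)^{1/n}=\sup f(n)^{1/n}\ge2$. Since $f(m)^2+1\le f(2m)\le\Lambda^{2m}$,
$$
f(m)\le\Lambda^m\exp(-\Lambda^{-2m}/2). \tag{15}
$$

We claim that every interval $(N,2N]$, $N\ge1$, contains an integer $m$ with
$$
f(m)\ge\Lambda^m-1. \tag{16}
$$
Otherwise, choose $\mu<\Lambda$ such that $f(m)\le\mu^m$ for $m\le N$, and $f(m)+1\le\mu^m$ for $N<m\le2N$. For $n>2N$, the larger part $m$ of an optimal split exceeds $N$. Induction then gives
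$$
f(n)+1\le(f(m)+1)f(n-m)\le\mu^n,
$$
contradicting the definition of $\Lambda$.

From any $n\ge2$, we can subtract some $m\in(n/2,n]$ satisfying (16). Repeat until at most $1$ remains. The subtracted numbers are distinct, and $\prod_{m\ge1}(1-2^{-m})>0$. Supermultiplicativity therefore gives $f(n)\ge c\Lambda^n$ for all $n$.

Now let $T_1,\dots,T_L$ be the branches along the leftmost path of a tree, from bottom to top. Put $\Pi_i=a(T_1)\cdots a(T_i)$. After attaching $i$ branches, the first coordinate divided by $\Pi_i$ is
$$
2+\sum_{j=1}^i\Pi_j^{-1}\in[2,3].
$$
So the third coordinate divided by $\Pi_i$ increases by between $2$ and $3$ at each step. For $n\ge2$, it follows that
$$
g(n)=\Theta\Big(\max_{L,\ n_1+\dots+n_L=n-1}L\,f(n_1)\cdots f(n_L)\Big).
$$

For the lower bound, choose $m$ satisfying (16) with $N=\lceil\log_2n\rceil$. Then $f(m)\ge\Lambda^m(1-1/n)$. Use $\lfloor(n-1)/m\rfloor$ parts equal to $m$ and at most one further part. This gives $g(n)\ge c\Lambda^nn/\log n$.

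For the upper bound, the product is always at most $\Lambda^n$, so only $L\ge8n\log\Lambda/\log n$ needs attention. At least $L/2$ parts are at most $2n/L$, and for those parts $\Lambda^{-2n_i}\ge n^{-1/2}$. By (15),
$$
L\prod_if(n_i)\le n\Lambda^n\exp\big(-L/(4\sqrt n)\big)=o(\Lambda^n).
$$
Hence $\lambda=\Lambda$ and $g(n)=\Theta(\lambda^nn/\log n)$. ∎

## 6. Proof of Theorem D

**Computability.** By Theorem A, $\lambda=0$ exactly when all trees with sizes in $(b,2b]$ have value zero, since every larger tree contains such a subtree. This condition is decidable. Assume from now on that $\lambda>0$.

The numbers $\theta_n$ are computable lower bounds converging to $\lambda$. For rational $\mu>0$, the finite test of Lemma 1 succeeds for some $N$ exactly when $\mu>\lambda$. Running both searches in parallel approximates $\lambda$ to any relative accuracy.

**Uniform constants.** Fix the number $d'$ of coordinates. In the rest of this section, implied constants depend only on $d'$. Clearing denominators rescales $\lambda$ by a known factor, so assume that the data are integers of absolute value at most $K$, where $K\ge2$.

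We have $1\le\lambda\le K^{O(1)}$. The upper bound is immediate. For the lower bound, (5) gives a nontrivial context whose operator is not nilpotent. This operator preserves the lattice $V\cap\mathbb Z^{d'}$, so its spectral radius is at least $1$.

For the maximum norm, we claim that
$$
g(n)\le(Kn)^{O(1)}\lambda^n,\qquad \max_{N<n\le2N}\frac{g(n)}{\lambda^n}\ge K^{-O(1)}\quad(N\ge b). \tag{17}
$$
The second inequality follows from Lemma 1 with $\mu=\lambda$, because Cramer's rule gives $|\alpha_i(T)|\le K^{O(1)}|v(T)|$.

For the first, we track the constants in the proof of (1). The spaces $V,\mathcal A,\mathcal R,V_i,J_i$ do not change when $s$ is rescaled. They are obtained from the integer data by $O(1)$ operations of rational linear algebra in spaces of dimension $O(1)$. We may therefore choose their bases, and the projections $\sigma$, with numerators and denominators at most $K^{O(1)}$.

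The constants in Lemma 2 and Proposition 3 come from norms of the resulting rational linear and bilinear maps, and from inverting the trace map and $\Phi$ modulo their kernels. Cramer's rule bounds all of these by $K^{O(1)}$. Normalizing $s$ contributes only factors $\lambda^{O(1)}$, since the contexts in $\mathcal Q$ have size $O(1)$. The induction has at most $d'$ steps. This proves (17).

**The algorithm.** We approximate convex hulls, in the spirit of Protasov's algorithm for matrices [7]. Let $0<\varepsilon<1$.

Given a finite set $X\subset\mathbb Q^{d'}$, choose from $X$ a basis of its span with maximal volume. By Cramer's rule, every point of $X$ has coordinates in $[-1,1]$ in this basis. Divide this cube into cells of side at most $\varepsilon/d'$. Keep the basis vectors and one point of $X$ from each occupied cell. The resulting set $Y\subseteq X$ satisfies
$$
|Y|=O(\varepsilon^{-d'}),\qquad X\subseteq(1+\varepsilon)\operatorname{conv}(\pm Y).
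$$
For fixed $d'$, this pruning takes polynomial time.

Put $Y_1=\{s\}$, and obtain $Y_n$ by pruning $\bigcup_{0<i<n}Y_i*Y_{n-i}$. Each point of $Y_n$ is the value of a tree of size $n$, so it has $O(n\log K)$ bits. By bilinearity and induction, all values of trees of size $n$ lie in $(1+\varepsilon)^{n-1}\operatorname{conv}(\pm Y_n)$. Thus $\tilde g(n)=\max_{y\in Y_n}|y|$ satisfies
$$
\tilde g(n)\le g(n)\le(1+\varepsilon)^n\tilde g(n).
$$
Take $N=b+\lceil\varepsilon^{-2}\log_2K\rceil$. By (17),
$$
\max_{N<n\le2N}\tilde g(n)^{1/n}=\lambda\exp\Big(O\Big(\varepsilon+\frac{\log(KN)}N\Big)\Big)=\lambda\,(1+O(\varepsilon)).
$$
The running time is polynomial in $\log K$ and $1/\varepsilon$. Rescaling $\varepsilon$ by a constant finishes the proof. ∎

## 7. Proof of Corollary E

Rosenfeld [8, §4.1] shows that there are a nonnegative system and a nonnegative linear functional $\varphi$ with $f(n)=\max_{|T|=n}\varphi(v(T))$. We prove the corollary for every function of this form.

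**Functionals.** Consider any system, any linear functional $\varphi$, and $f(n)=\max_{|T|=n}|\varphi(v(T))|$. Pass to the quotient by the ideal $\{x:\varphi(\mathcal Ax)=0\}$. On this quotient, $\max_{Q\in\mathcal Q}|\varphi(M_Qx)|$ is a norm, for which
$$
f(n)\le g(n)\le\max_{0\le j\le b'}f(n+j).
$$
So either $f$ is eventually zero, or it satisfies (1) and (2) with $\lambda=\limsup f(n)^{1/n}>0$.

**Residue classes.** Apply this to the system generated by $s\otimes z$ in $V\otimes\mathbb R[z]/(z^p-1)$, with the functional that applies $\varphi$ to the coefficient of $z^r$. The resulting function equals $f$ on the class $r$ modulo $p$, and vanishes elsewhere. For every $p$, this proves the required bounds up to a bounded window.

**Removing the window.** It remains to find $p$ such that $f(n+p)\ge cf(n)$ for all large $n$. Let the system have $d'$ coordinates, and put $N=2^{2^{d'}}$ and $p=(2N)!$.

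A tree $S$ of size in $(N,2N]$ has a downward path with more than $2^{d'}$ nodes. Two of these nodes have values with the same support. Hence $S=PQS_0$, where $1\le|Q|\le2N$ and $v(QS_0)$ has the same support as $v(S_0)$.

By nonnegativity, the support of a product depends only on the supports of its factors. The tree
$$
S'=PQ^{1+p/|Q|}S_0
$$
therefore has size $|S|+p$, and its value has the same support as $v(S)$. There are finitely many such $S$, so $v(S')\ge c\,v(S)$ coordinatewise, with a uniform $c>0$.

Every tree of size $n>N$ contains such a subtree $S$. Replacing it by $S'$ gives $f(n+p)\ge cf(n)$. ∎

## 8. Remaining questions

The best value of $\delta$ in the lower bound is determined here only up to a constant factor. Also, the systems in Theorem C(1) have irrational coefficients. It remains open whether $g(n)\ge c\lambda^n$ can fail for a positive system with rational data.
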